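# A short proof of strong sharpness for the random connection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chebunin and Last on the strong sharp phase transition in the random connection model, in its full generality. The proof rests on one inequality, valid on any state space: if $\mathbb E_t e^{-h|C|}\ge q$ for almost every root, then $\mathbb E_{qt}e^{h|C|}\le 1/q$. This follows from Harris's inequality by induction on generations. It gives the exponential decay of the cluster size, the equality of the critical intensities, and the mean-field bound for the percolation probability, which we improve by a factor of two.

## 1. Introduction

### The model

Let $\lambda$ be a locally finite diffuse measure on a complete separable metric space $X$. Let $\varphi:X^2\to[0,1]$ be measurable and symmetric, with $\int\varphi(x,y)\,\lambda(dy)<\infty$ for a.e. $x$. Take a Poisson process $\eta$ of intensity $t\lambda$, add a root $x$, and join each pair of vertices $y,z$ independently with probability $\varphi(y,z)$. This is the *random connection model*. We write $\mathbb P^x_t$ for its law.

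Let $C$ be the vertex set of the cluster of the root. Let $V_k$ be the set of vertices at graph distance $k$ from the root, and put $C_{<n}=V_0\cup\dots\cup V_{n-1}$. Define

$$D=\operatorname*{ess\,sup}_x\int\varphi(x,y)\,\lambda(dy),\qquad \chi^*(t)=\operatorname*{ess\,sup}_x\mathbb E^x_t|C|,$$

$$t_T=\sup\{t:\chi^*(t)<\infty\},\qquad t_c=\sup\{t:\mathbb P_t^x(|C|=\infty)=0\text{ for a.e. }x\}.$$

Clearly $t_T\le t_c$.

The model is *stationary marked* if $X=\mathbb R^d\times M$, $\lambda=\mathrm{Leb}\otimes Q$ for a probability measure $Q$, and $\varphi$ is invariant under translations of $\mathbb R^d$. In this case put

$$\bar\chi(t)=\int\mathbb E_t^{(0,p)}|C|\,Q(dp),\qquad \bar\theta(t)=\int \mathbb P_t^{(0,p)}(|C|=\infty)\,Q(dp).$$

With $x_0=(0,p)$, $x_i=(u_i,p_i)$ and $p_n=p'$, let

$$w_n(p,p')=\int\prod_{i=0}^{n-1}\varphi(x_i,x_{i+1})\prod_{3\le i+2\le j\le n}\bigl(1-\varphi(x_i,x_j)\bigr)\prod_{i=1}^n du_i\prod_{i=1}^{n-1}Q(dp_i).$$

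This is the function $d_\varphi^{[n]}$ of [CL]. The hypothesis of that paper is that, for some $n\ge1$,

$$D<\infty\quad\text{and}\quad \|w_n\|_\infty<\infty. \tag{H}$$

By Cauchy–Schwarz, (H) holds with $n=2$ if $\operatorname{ess\,sup}_p\int w_1(p,p')^2\,Q(dp')<\infty$.

Let $v_{n,t}(p,p')\,Q(dp')$ be the expected number of points of $V_n$ with mark in $dp'$, under $\mathbb P_t^{(0,p)}$. Every point of $V_n$ is the end of a shortest path, and non-consecutive vertices of such a path are not adjacent. The Mecke formula therefore shows that this density exists and that $v_{n,t}\le t^nw_n$. Set

$$\Delta_n(t)=\operatorname*{ess\,sup}_p\mathbb E_t^{(0,p)}|C_{<n}|+\|v_{n,t}\|_\infty .$$

### The theorem

**Theorem 1.** *The following hold in every random connection model.*

**(i)** *$t_T\ge1/D$, and $t_T>0$ if and only if $D<\infty$.*

**(ii)** *For $t<t_T$ there is $h>0$ with $\operatorname{ess\,sup}_x\mathbb E_t^xe^{h|C|}<\infty$.*

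**(iii)** *Let $\rho$ be a measurable pseudometric on $X$ such that $\operatorname{ess\,sup}_x\int_{\rho(x,y)>r}\varphi(x,y)\,\lambda(dy)$ decays exponentially in $r$. Then for $t<t_T$ there is $\delta>0$ with $\operatorname{ess\,sup}_x\mathbb E_t^xe^{\delta\operatorname{diam}_\rho C}<\infty$.*

*In a stationary marked model satisfying (H), $\Delta_n(t)$ is finite and the following also hold.*

**(iv)** *$t_c=t_T>0$. If $d\ge2$ and $\varphi$ is not a.e. zero, then $t_c<\infty$. Whenever $t_c<\infty$, we have $\bar\chi(t_c)=\infty$.*

**(v)** *For $t<t_c$, $\displaystyle\ \bar\chi(t)\ge\frac1{\Delta_n(t)\,(1-t/t_c)}$.*

**(vi)** *For $t>t_c$, $\displaystyle\ \bar\theta(t)\ge\frac{t-t_c}{t\,\Delta_n(t)}$.*

This contains the main results of Chebunin and Last [CL, Theorems 1.1, 1.2 and 8.2]. The statements differ in three ways.

- They state (v) and (vi) for all $L^r(Q)$ norms, $1\le r\le\infty$. The case $r=1$ given here implies the others.
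- When $\bar\theta(t_c)=0$, their bound in (vi) is half of ours. When $\bar\theta(t_c)>0$, their bound follows from $\bar\theta(t)\ge\bar\theta(t_c)$.
- The condition $d\ge2$ for $t_c<\infty$ is implicit there. It is needed, since finite-range models on the line do not percolate.

### Previous proofs

Sharpness for Bernoulli percolation is due to Menshikov [Men] and Aizenman and Barsky [AB]. Short proofs were given by Duminil-Copin and Tassion [DT] and by Vanneuville [V]. Special cases of Theorem 1 are due to:

- Meester [Mee], Küpper and Penrose [KP] and Higgs [H], for unmarked models;
- Ziesche [Z], for Boolean models with bounded grains;
- Caicedo and Dickson [CD] and Caicedo and Kolesnikov [CK], for classes of marked models.

To my knowledge, [CL] has the only proof of the full theorem. It obtains (ii) and (iii) from stochastic ordering results, a dominating spatial branching process and a drift criterion. It obtains (iv)–(vi) by a separate argument, using an infinite-volume Margulis–Russo formula, the two Aizenman–Barsky differential inequalities, and an operator bound from [CD].

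The closest method to ours is Vanneuville's. On a transitive graph, he shows that percolation at parameter $p$, conditioned on the root's cluster avoiding a ghost field, stochastically dominates percolation at parameter $p\,\mathbb E_pe^{-h|C|}$. Higgs transfers this to the unmarked model with radially decreasing $\varphi$. The transfer needs site percolation on an auxiliary high-intensity graph, a discretisation of space, and a proof that this graph is asymptotically transitive.

### What is new

We derive the sharpness statements from the following inequality. Throughout, $e^{-\infty}=0$.

**Theorem 2.** *Consider any random connection model. Let $t,h>0$ and $0<q<1$, and suppose that $\mathbb E^x_te^{-h|C|}\ge q$ for a.e. $x$. Then, for a.e. $x$,*

$$\mathbb E^x_{qt}\,e^{h|C|}\ \le\ \frac1{\mathbb E^x_t\,e^{-h|C|}}\ \le\ \frac1q .$$

The choice of the thinning factor $q$ is Vanneuville's, as is the use of Harris's inequality to bound the effect of one new vertex. In the settings of [V] and [H], such an inequality can be read off from the stochastic domination proved there.

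The new point is that the inequality, once stated for finite sets of roots, can be proved directly by induction on generations. This needs no conditioned measure, pivotality, differential inequality, discretisation or finite-volume approximation. It uses no symmetry or regularity of the model. One argument thus replaces both halves of the proof in [CL].

The model for the inequality is branching process duality. If $T$ is a Poisson$(t)$ Galton–Watson tree, then $q=\mathbb Ee^{-h|T|}$ solves $q=e^{-h}e^{t(q-1)}$. Hence $1/q$ solves $z=e^he^{qt(z-1)}$, which is the equation for the exponential moment of a Poisson$(qt)$ tree.

Sections 2–4 prove sharpness. Section 5 proves the supplementary assertions of Theorem 1. No result of [CL] is used.

## 2. Preliminaries

We use the marking and superposition theorems, the Laplace functional and the Mecke formula for Poisson processes [LP, Chapters 3–5]. We also use **Harris's inequality**: $\mathbb E[fg]\ge\mathbb Ef\,\mathbb Eg$ for bounded measurable decreasing functions $f,g$. It holds for functions of countably many independent Bernoulli variables [G, Theorem 2.4] and for functions of a Poisson process [LP, Theorem 20.4].

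Deleting a $\lambda$-null set from $X$ does not affect the clusters of the remaining roots. So we may assume that bounds holding for a.e. $x$ hold for every $x$.

We allow a finite set $A$ of roots, and any intensity measure $\mu$ bounded by a multiple of $\lambda$. Write $\mathbb P^A_\mu$ for the law of the graph on $\eta\cup A$. Now $V_0=A$, and $C=C(A)$ is the set of vertices connected to $A$. By superposition, $|C|$ is stochastically increasing in $\mu$. Also

$$C(A\cup\{x\})=C(A)\cup C(\{x\}), \tag{1}$$

where each cluster is taken in the graph induced on $\eta$ and its own roots. Indeed, a shortest path to the set of roots contains only one root.

Given $A$ and $\mu$, define

$$\nu(dy)=\Bigl(1-\prod_{x\in A}\bigl(1-\varphi(x,y)\bigr)\Bigr)\mu(dy),\qquad \mu'=\mu-\nu. \tag{2}$$

Then $\nu(dy)\le\sum_{x\in A}\varphi(x,y)\,\mu(dy)$, so $\nu$ is finite. Multiplying $\mu$ by a constant multiplies both $\nu$ and $\mu'$ by that constant.

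The following is the usual breadth-first exploration.

**One-step rule.** *Under $\mathbb P^A_\mu$, the set $V_1$ is Poisson with intensity $\nu$. Given $V_1=B$, the sequence $(V_1,V_2,\dots)$ is distributed as $(V_0,V_1,\dots)$ under $\mathbb P^B_{\mu'}$.*

*Proof.* Mark each point of $\eta$ according to whether it has a neighbour in $A$. By the marking theorem, $V_1$ and $\eta\setminus V_1$ are independent Poisson processes with intensities $\nu$ and $\mu'$. Given $\eta$, these marks are independent of the edges inside $\eta$. Finally, $V_{k+1}$ is the set of points at distance $k$ from $V_1$ in the graph induced on $\eta$. ∎

By iteration, given $V_0,\dots,V_k$, the sequence $(V_k,V_{k+1},\dots)$ is the exploration from the roots $V_k$ at some intensity $\mu_k\le\mu$. In particular,

$$V_{k+1}\text{ is conditionally Poisson, with intensity at most }\sum_{x\in V_k}\varphi(x,y)\,\mu(dy). \tag{3}$$

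*Proof of Theorem 1(i).* By (3), $\mathbb E_t^x|V_k|\le(tD)^k$. So $\chi^*(t)<\infty$ if $tD<1$. Conversely, the first generation alone gives $\chi^*(t)\ge tD$. ∎

The same bound, together with $v_{n,t}\le t^nw_n$, shows that $\Delta_n(t)<\infty$ under (H).

## 3. Proof of Theorem 2

Write $\Pi_\nu$ for expectation over a Poisson process $B$ of intensity $\nu$. For $\mu\le t\lambda$ and finite $A$, put

$$F_\mu(A)=\mathbb E^A_\mu\,e^{-h|C|}.$$

By hypothesis and monotonicity in $\mu$, we have $F_\mu(\{x\})\ge q$.

**Step 1: adding a root.** We claim that

$$q\,F_\mu(A)\le F_\mu(A\cup\{x\})\le F_\mu(A). \tag{4}$$

The upper bound is clear from (1). For the lower bound, (1) gives

$$e^{-h|C(A\cup\{x\})|}\ge e^{-h|C(A)|}\,e^{-h|C(\{x\})|}.$$

Both factors decrease when points or edges are added. Apply Harris's inequality first to the edges given $\eta$, and then to $\eta$. This gives $F_\mu(A\cup\{x\})\ge F_\mu(A)F_\mu(\{x\})\ge qF_\mu(A)$.

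**Step 2: Poisson roots.** By (4) and $F_\mu(\emptyset)=1$, the functions $F_\mu(B)$ and $q^{|B|}/F_\mu(B)$ are both decreasing in the finite set $B$, with values in $(0,1]$. Extend both by zero to infinite sets. For any finite diffuse measure $\nu$, Harris's inequality gives

$$\Pi_\nu\bigl[F_\mu(B)\bigr]\;\Pi_\nu\bigl[q^{|B|}/F_\mu(B)\bigr]\le\Pi_\nu\bigl[q^{|B|}\bigr].$$

The Poisson law of intensity $q\nu$ has density $q^{|B|}/\Pi_\nu[q^{|B|}]$ with respect to that of intensity $\nu$. So the last display says that

$$\Pi_{q\nu}\bigl[1/F_\mu\bigr]\le 1/\,\Pi_\nu[F_\mu]. \tag{5}$$

**Step 3: induction.** We show that

$$\mathbb E^A_{q\mu}\,e^{h|C_{<n}|}\le 1/F_\mu(A)\qquad\text{for all finite }A\text{ and all }\mu\le t\lambda .$$

For $n=0$ the left side equals $1$, so the claim holds. Assume it for $n$, and let $\nu,\mu'$ be as in (2). Then

$$\mathbb E^A_{q\mu}\,e^{h|C_{<n+1}|}
=e^{h|A|}\,\Pi_{q\nu}\Bigl[\mathbb E^B_{q\mu'}\,e^{h|C_{<n}|}\Bigr]
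\le e^{h|A|}\,\Pi_{q\nu}\bigl[1/F_{\mu'}\bigr]
\le\frac{e^{h|A|}}{\Pi_\nu[F_{\mu'}]}
=\frac1{F_\mu(A)} .$$

The two equalities are the one-step rule. The two inequalities are the induction hypothesis and (5), both applied to $\mu'\le t\lambda$.

Take $A=\{x\}$ and $\mu=t\lambda$, and let $n\to\infty$ by monotone convergence. ∎

*Proof of Theorem 1(ii).* The case $t=0$ is trivial. Let $0<t<u<t_T$ and put $h=\log(u/t)/\chi^*(u)$. By Jensen's inequality, $\mathbb E_u^xe^{-h|C|}\ge e^{-h\chi^*(u)}=t/u$. Theorem 2, applied at intensity $u$, gives $\mathbb E^x_te^{h|C|}\le u/t$ for a.e. $x$. ∎

Theorem 2 also implies that, in every model and for all $t,h>0$,

$$1-\frac{t_T}t\le\operatorname*{ess\,sup}_x\ \mathbb E_t^x\bigl[1-e^{-h|C|}\bigr]. \tag{6}$$

To see this, write the right side as $1-q$, so that (6) reads $qt\le t_T$. This is trivial if $q=0$. Otherwise Theorem 2 gives $\chi^*(qt)<\infty$.

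## 4. Equality of the critical intensities

Consider a stationary marked model satisfying (H). It remains to replace the supremum over marks in (6) by an average. The two cases of the next lemma appear in [CL]; we prove them together.

**Lemma 3.** *Let $\psi(k)=k$ or $\psi(k)=1-e^{-hk}$, and put $m(p)=\mathbb E_t^{(0,p)}\psi(|C|)$. Then $\|m\|_\infty\le\Delta_n(t)\int m\,dQ$.*

*Proof.* The function $\psi$ is increasing and subadditive, so

$$\psi(|C|)\le\psi(1)\,|C_{<n}|+\psi(|C\setminus C_{<n}|).$$

Given $V_0,\dots,V_n$, the set $C\setminus C_{<n}$ is distributed as the cluster of the roots $V_n$ at an intensity at most $t\lambda$. By (1), monotonicity and stationarity, the last term has conditional mean at most $\sum_{(u,p')\in V_n}m(p')$. Hence

$$m(p)\le\psi(1)\,\mathbb E_t^{(0,p)}|C_{<n}|+\int v_{n,t}(p,p')\,m(p')\,Q(dp').$$

Since $|C|\ge1$, we have $\psi(1)\le\int m\,dQ$, and the lemma follows. ∎

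*Proof of $t_c=t_T$ and of (vi).* By (6) and Lemma 3, for all $t,h>0$,

$$1-\frac{t_T}t\le\Delta_n(t)\int\mathbb E_t^{(0,p)}\bigl[1-e^{-h|C|}\bigr]\,Q(dp).$$

As $h\downarrow0$, the integral tends to $\bar\theta(t)$ by dominated convergence. So

$$1-\frac{t_T}t\le\Delta_n(t)\,\bar\theta(t).$$

In particular $\bar\theta(t)>0$ for every $t>t_T$. Hence $t_c=t_T$, which is positive by (i), and the last display is (vi). ∎

## 5. The remaining assertions

### 5.1 The mean cluster size

The bound (v) is of the type proved by Aizenman and Newman [AN]. We obtain it by the same induction as before, now raising the intensity.

**Lemma 4.** *In any model, suppose that $t>0$ and $\chi^*(t)=1+a<\infty$. If $\varepsilon>0$ and $\varepsilon a<1$, then $\chi^*((1+\varepsilon)t)<\infty$.*

*Proof.* For $\mu\le t\lambda$ put $G_\mu(A)=\mathbb E^A_\mu|C\setminus A|$. By (1), adding a root increases $G_\mu$ by at most $a$. Let $\nu,\mu'$ be as in (2). The one-step rule and superposition give, respectively,

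$$G_\mu(A)=\nu(X)+\Pi_\nu[G_{\mu'}],\qquad \Pi_{(1+\varepsilon)\nu}[G_{\mu'}]\le\Pi_\nu[G_{\mu'}]+\varepsilon a\,\nu(X).$$

Let $K=(1+\varepsilon)/(1-\varepsilon a)$, so that $1+\varepsilon+K\varepsilon a=K$. We claim that

$$\mathbb E^A_{(1+\varepsilon)\mu}\sum_{k=1}^n|V_k|\le K\,G_\mu(A)\qquad\text{for all finite }A\text{ and all }\mu\le t\lambda.$$

This is trivial for $n=0$. If it holds for $n$, then the one-step rule bounds the left side for $n+1$ by

$$(1+\varepsilon)\nu(X)+K\,\Pi_{(1+\varepsilon)\nu}[G_{\mu'}]\le K\nu(X)+K\,\Pi_\nu[G_{\mu'}]=K\,G_\mu(A).$$

This proves the claim. Letting $n\to\infty$ gives $\chi^*((1+\varepsilon)t)\le1+Ka$. ∎

*Proof of (v) and of $\bar\chi(t_c)=\infty$.* If $t=0$ or $t_c=\infty$, then (v) holds because $\bar\chi(t)\ge1$ and $\Delta_n(t)\ge1$.

So let $0<t\le t_T<\infty$, and suppose that $\chi^*(t)=1+a<\infty$. By Lemma 4, every $\varepsilon>t_T/t-1$ satisfies $\varepsilon a\ge1$. Thus $a(t_T-t)\ge t$, which is equivalent to

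$$\chi^*(t)\,(t_T-t)\ge t_T .$$

This fails at $t=t_T$, so $\chi^*(t_T)=\infty$. For $t<t_T$ it says that $\chi^*(t)\ge(1-t/t_T)^{-1}$. Both assertions follow, since $t_T=t_c$ and $\chi^*(t)\le\Delta_n(t)\bar\chi(t)$ by Lemma 3. ∎

### 5.2 The diameter

*Proof of (iii).* Let $0<t<t_T$. Then $D<\infty$, so there are $K,\alpha>0$ such that $\int_{\rho(x,y)>r}\varphi(x,y)\,\lambda(dy)\le Ke^{-\alpha r}$ for all $r\ge0$. For $0<\delta<\alpha$, integration gives

$$t\int\bigl(e^{\delta\rho(x,y)}-1\bigr)\varphi(x,y)\,\lambda(dy)\le\frac{tK\delta}{\alpha-\delta}.$$

Take $h$ from (ii), and choose $\delta$ so small that the right side is at most $h$.

Put $L_k=\sum_{y\in V_{k+1}}\rho(y,V_k)$ and $L=\sum_kL_k$. Joining each point to a nearest point of the previous generation gives a tree on $C$ of total length $L$. Hence $\operatorname{diam}_\rho C\le L$.

We have $\rho(y,V_k)\le\rho(x,y)$ for every $x\in V_k$. So (3) and the formula for the Laplace functional give

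$$\mathbb E\bigl[e^{\delta L_k}\mid V_0,\dots,V_k\bigr]\le e^{h|V_k|}.$$

Therefore $\exp\sum_{k<n}(\delta L_k-h|V_k|)$ has mean at most $1$ for every $n$. Since $C$ is a.s. finite, Fatou's lemma gives $\mathbb E^x_te^{\delta L-h|C|}\le1$. By Cauchy–Schwarz,

$$\mathbb E^x_t\,e^{(\delta/2)\operatorname{diam}_\rho C}\le\mathbb E^x_t\,e^{\delta L/2}\le\bigl(\mathbb E^x_t\,e^{h|C|}\bigr)^{1/2}.$$

The right side is essentially bounded by (ii). ∎

### 5.3 Finiteness of $t_c$

Let the model be stationary marked, with $d\ge2$ and $\varphi$ not a.e. zero. As in [P], we compare it with a lattice model. Since $\varphi$ is only measurable, we first find a set of points any two of which are likely to have a common neighbour.

Choose $W=[-R,R]^d\times M$ with $\int_{W^2}\varphi\,d\lambda^2>0$. The space $L^2(W,\lambda)$ is separable, so its nonzero elements are covered by countably many balls of the form $\{g:\|g-f\|<\|f\|/3\}$. Hence, for some $f\ne0$, the set

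$$S=\{x\in W:\ \|\varphi(x,\cdot)-f\|<\|f\|/3\}$$

has positive measure. Expanding the inner product around $f$ gives

$$\int_W\varphi(x,y)\,\varphi(x',y)\,\lambda(dy)\ge\beta:=\tfrac29\|f\|^2\qquad\text{for all }x,x'\in S. \tag{7}$$

Translation is continuous in $L^1$. So we can fix $b>0$ such that $S_0=S\cap(S-be_1)\cap(S-be_2)$ has positive measure.

Split $\eta$ into independent Poisson processes $\eta_1,\eta_2$, each of intensity $t\lambda/2$. For $z$ in the square lattice $b\mathbb Ze_1+b\mathbb Ze_2$, let $Y_z$ be the point of $\eta_1\cap(S_0+z)$ with the smallest first coordinate, if there is one. Call the bond from $z$ to $z'=z+be_i$ *good* if $Y_z$ and $Y_{z'}$ exist and have a common neighbour in $\eta_2\cap(W+z)$.

When they exist, both points lie in $S+z$. Given $\eta_1$, the number of such common neighbours is then Poisson with mean at least $t\beta/2$, by (7). This remains true if $Y_z=Y_{z'}$, since $\varphi\ge\varphi^2$. So a bond is bad with probability at most

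$$\varepsilon(t)=2e^{-t\lambda(S_0)/2}+e^{-t\beta/2}.$$

The state of the bond depends only on the graph induced on $W+z$. Among any $\ell$ bonds we can find at least $c\ell$ whose boxes are disjoint, and whose states are therefore independent. Here $c>0$ depends only on $R$ and $b$. There are at most $\ell3^\ell$ dual circuits of length $\ell$ around the origin. So the probability that some such circuit crosses only bad bonds is at most $\sum_{\ell\ge4}\ell3^\ell\varepsilon(t)^{c\ell}$, which is less than $1$ for large $t$.

For such $t$, there is an infinite path of good bonds with positive probability. The points $Y_z$ along it belong to one cluster, which is infinite because $Y_z\in W+z$. By the Mecke formula, the expected number of points in infinite clusters is $t\int\mathbb P_t^x(|C|=\infty)\,\lambda(dx)$. Hence $\bar\theta(t)>0$ for all large $t$, and $t_c<\infty$.

This completes the proof of Theorem 1. ∎

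## References

[AB] M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108 (1987), 489–526.

[AN] M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36 (1984), 107–143.

[CD] A. Caicedo and M. Dickson, Critical exponents for marked random connection models. arXiv:2305.07398.

[CK] A. Caicedo and L. Kolesnikov, Sharpness of the percolation phase transition for weighted random connection models. arXiv:2512.21742.

[CL] M. Chebunin and G. Last, On strong sharp phase transition in the random connection model. arXiv:2512.00213.

[DT] H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Comm. Math. Phys.* 343 (2016), 725–745.

[G] G. Grimmett, *Percolation*, 2nd ed. Springer, 1999.

[H] F. Higgs, Exponential decay for the random connection model using asymptotic transitivity. arXiv:2509.02310.

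[KP] N. Küpper and M. D. Penrose, Largest component and sharpness in continuum percolation. arXiv:2407.10715.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2018.

[Mee] R. Meester, Equality of critical densities in continuum percolation. *J. Appl. Probab.* 32 (1995), 90–104.

[Men] M. V. Menshikov, Coincidence of critical points in percolation problems. *Soviet Math. Dokl.* 33 (1986), 856–859.

[P] M. D. Penrose, On a continuum percolation model. *Adv. Appl. Probab.* 23 (1991), 536–556.

[V] H. Vanneuville, Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison. arXiv:2304.12110.

[Z] S. Ziesche, Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\mathbb R^d$. *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018), 866–878.
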